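# Frobenius twists of the integral and Kaplansky's fifth conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a semisimple Hopf algebra in characteristic $p>0$, with antipode $S$. We prove that $H^*$ is unimodular, and hence $S^4=\mathrm{id}$, whenever some power of $p$ is congruent to $-1$ modulo the order of $S^2$. For odd $p$ we reach the same conclusion if $H$ has no non-trivial self-dual simple module of odd dimension, or if its simple comodules have dimension at most two. These results hold in every dimension. In each case we deduce that $H$ is cosemisimple and involutory provided that $p$ does not divide $\dim H$.

*Keywords:* Hopf algebras, integrals, Kaplansky's conjectures.

## Introduction

Let $H$ be a semisimple Hopf algebra of dimension $n$ over an algebraically closed field $k$, and let $S$ be its antipode. Kaplansky's fifth conjecture [Ka] asserts that $S^2=\mathrm{id}$. In characteristic zero this was proved by Larson and Radford ([LR1], [LR2]).

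In characteristic $p>0$, Etingof and Gelaki [EG] proved the conjecture when $H$ is also cosemisimple. Without that assumption it was obtained for very large $p$ by Sommerhäuser [So], and for $p>n^{\varphi(n)/2}$ (with $n>2$) in [EG]. A closely related open question is whether $p\nmid n$ is enough to make $H$ cosemisimple.

The first obstacle is the distinguished group-like element $g\in H$. By Radford's formula, $S^4$ is conjugation by $g$, and $g=1$ exactly when $H^*$ is unimodular. The conjecture predicts that $g=1$. The classical proof of this uses $\operatorname{tr}(S^2)\neq0$, which fails whenever $H$ is not cosemisimple.

In this paper we use a different trace, which is always available when $p$ does not divide the order of $S^2$. Consider the following conditions:

* **(A)** some power of $p$ is congruent to $-1$ modulo the order of $S^2$;
* **(B)** $p$ is odd, and the trivial module is the only self-dual simple $H$-module of odd dimension;
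* **(C)** $p$ is odd, and all simple $H$-comodules have dimension at most $2$.

We prove that each of them forces $g=1$, with no restriction on $n$ (Theorem 3.3). Under any of them, $H$ is cosemisimple if and only if $p\nmid n$, and in that case $S^2=\mathrm{id}$ (Theorem 3.5). For instance, (A) holds if the group-like elements form an $\ell$-group, where $\ell$ is an odd prime, and $p$ is an odd quadratic non-residue modulo $\ell$. The condition on modules in (B) is equivalent, in characteristic zero, to $n$ being odd [KSZ1].

These results are partial. **We do not prove the full conjecture.** The remaining cases are described in §3.7.

Both steps of the proof apply a Frobenius operation to the integral $\Lambda$ of $H$. First we view $\Lambda$ as a twisted trace on $H^*$ and raise the twisting automorphism to $p$-th powers. Then, once $g=1$, we extract a $p$-th root from an iterated coproduct of $\Lambda$ and identify it by counting orbits. Three of the ideas involved come from elsewhere:

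* rotating the invariants of a tensor power, as in the proof of Cauchy's theorem for Hopf algebras in [KSZ2];
* the Brauer construction for summands of permutation modules [Br];
* the adjoint of the $p$-th power map of a symmetric algebra [Kü].

## § 1. Integrals and $p$-th roots of tensors

**1.1 Conventions.** Throughout, $k$ is algebraically closed of characteristic $p>0$, and $H$ is a semisimple Hopf $k$-algebra of dimension $n$. We set $A:=H^*$ and write $\Delta(h)=h_{(1)}\otimes h_{(2)}$.

Fix a prime over $p$ in the ring $\overline{\mathbb Z}$ of algebraic integers, and an embedding of its residue field in $k$. This identifies the roots of unity in $k$ with the complex roots of unity of order prime to $p$. For an operator $T$ of finite order prime to $p$, let $\beta(T)\in\overline{\mathbb Z}$ be the sum of its lifted eigenvalues. Then $\beta(T)$ reduces to $\operatorname{tr}(T)$, and

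$$\beta(T\otimes T')=\beta(T)\beta(T'),\qquad \beta(T^{-1})=\overline{\beta(T)},\qquad \beta(T^2)\equiv\beta(T)^2 \pmod{2\overline{\mathbb Z}}. \tag{1.1}$$

**1.2 Known results.** We use the following facts.

*(a)* ([LS]) The two-sided integral $\Lambda\in H$ can be normalized by $\epsilon(\Lambda)=1$. It is then an idempotent fixed by $S$. The form $(x,y)\mapsto\langle xy,\Lambda\rangle$ on $A$ is non-degenerate.

*(b)* ([Ra1]; [Ra2], Theorem 3) There is a group-like element $g\in H$, equal to $1$ if and only if $A$ is unimodular, such that

$$\Lambda_{(2)}\otimes\Lambda_{(1)}=\Lambda_{(1)}\otimes S^2(\Lambda_{(2)})\,g,\qquad S^4(h)=ghg^{-1}\quad(h\in H). \tag{1.2}$$

*(c)* ([NZ]) $H$ is free over $k[g]$. Hence the trivial $k[g]$-module is projective, so $g$ has order prime to $p$. By (1.2), the order of $S^2$ divides twice the order of $g$. In particular, it is prime to $p$ when $p$ is odd.

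*(d)* ([ENO], Proposition 2.1) Every simple $H$-module $V$ satisfies $V^{**}\cong V$.

*(e)* ([EG], §3) If $H$ is also cosemisimple, then $S^2=\mathrm{id}$ and $p\nmid n$.

**1.3 The root map.** For a finite-dimensional vector space $X$, let $\gamma$ be the cyclic shift of $X^{\otimes p}$. Let $I(X)$ be the space of $\gamma$-invariant tensors, and $N(X)$ the image of $1+\gamma+\cdots+\gamma^{p-1}$.

Expanding in a basis shows that $x\mapsto x^{\otimes p}$ induces an additive, Frobenius-semilinear bijection $X\to I(X)/N(X)$. Its inverse gives a map

$$\mathbf v:I(X)\longrightarrow X,\qquad \mathbf v(x^{\otimes p})=x,\qquad \mathbf v\big(N(X)\big)=0 .$$

For every linear map $f:X\to X'$ we have

$$\mathbf v\big(f^{\otimes p}(y)\big)=f\big(\mathbf v(y)\big)\qquad\big(y\in I(X)\big). \tag{1.3}$$

Moreover, if $E\in I(\operatorname{End}X)$ and $y\in I(X)$, then

$$\mathbf v(Ey)=\mathbf v(E)\,\mathbf v(y). \tag{1.4}$$

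Indeed, this is clear when $E$ and $y$ are $p$-th tensor powers, and $Ey\in N(X)$ as soon as $E\in N(\operatorname{End}X)$ or $y\in N(X)$.

**Lemma 1.4.** *Let $m=p^r$ with $r\geq1$, let $Y$ be a finite-dimensional vector space, and put $X:=Y^{\otimes m/p}$. Let $E\in\operatorname{End}(Y^{\otimes m})=(\operatorname{End}X)^{\otimes p}$ be an idempotent commuting with the cyclic shift of the $m$ factors. Then*

$$\operatorname{rank}E\equiv\operatorname{rank}\mathbf v(E)\pmod m .$$

*Proof.* The space $Y^{\otimes m}$ is a permutation module for the cyclic group $C$ of order $m$. Transitive permutation modules of a $p$-group are indecomposable. By the Krull–Schmidt theorem, the summand $Q:=\operatorname{Im}E$ therefore has a basis permuted by $C$.

Let $\langle\gamma\rangle\subseteq C$ be the subgroup of order $p$. A basis vector not fixed by $\gamma$ has an orbit of size $m$. The number of fixed basis vectors is the dimension of

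$$Q(\gamma):=Q^\gamma\big/(1+\gamma+\cdots+\gamma^{p-1})Q .$$

Thus $\dim Q\equiv\dim Q(\gamma)\pmod m$. Since $Q$ is a direct summand, $Q(\gamma)$ is the image of $E$ on $I(X)/N(X)$. By (1.4), this image has dimension $\operatorname{rank}\mathbf v(E)$. $\square$

## § 2. Twisted cocommutative elements

**2.1 Definitions.** For a coalgebra automorphism $\alpha$ of $H$, set

$$C_\alpha:=\big\{\,h\in H \;\big|\; h_{(2)}\otimes h_{(1)}=h_{(1)}\otimes\alpha(h_{(2)})\,\big\}.$$

The transpose $\alpha^*$ is an algebra automorphism of $A$, and $h\in C_\alpha$ if and only if

$$\langle xy,h\rangle=\langle y\,\alpha^*(x),h\rangle\qquad(x,y\in A). \tag{2.1}$$

We use the automorphism $\nu(h):=S^2(h)\,g$. Its powers are $\nu^j(h)=S^{2j}(h)\,g^j$ for $j\in\mathbb Z$, and (1.2) says that $\Lambda\in C_\nu$.

The next lemma shows that twisting by $S^{-2}$ in place of $S^2$ is very restrictive.

**Lemma 2.2.** *Let $a\in H$ be group-like and let $\alpha(y):=S^{-2}(y)\,a$. If some $h\in C_\alpha$ has $\epsilon(h)\neq0$, then $a=1$.*

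*Proof.* Apply $x\otimes y\mapsto S^{-1}(x)\,y$ to the identity defining $C_\alpha$. The left-hand side becomes $S^{-1}(h_{(2)})h_{(1)}=\epsilon(h)1$. The right-hand side becomes

$$S^{-1}(h_{(1)})\,S^{-2}(h_{(2)})\,a=S^{-1}\big(S^{-1}(h_{(2)})\,h_{(1)}\big)\,a=\epsilon(h)\,a .\qquad\square$$

**2.3 A crossed product.** Assume that the order of $S^2$ is prime to $p$. By §1.2*(c)*, so is the order $N$ of $\nu$. Let

$$B:=\bigoplus_{i\in\mathbb Z/N}Aw^i,\qquad w^N=1,\qquad wxw^{-1}=\nu^*(x)\quad(x\in A).$$

For a $B$-module $M$, we denote by $w_M$ the action of $w$.

**Proposition 2.4.** *In the setting of §2.3, the following hold.*

*(a) There is a $B$-module $M$, simple over $A$, with $\operatorname{tr}(w_M)\neq0$.*

*(b) For each finite-dimensional $B$-module $M$ and each $j\in\mathbb Z$, there is $h_j\in C_{\nu^j}$ with $\epsilon(h_j)=\operatorname{tr}(w_M^{\,j})$.*

*Proof.* *(a)* Write $t(x):=\langle x,\Lambda\rangle$ and $\mu:=\nu^*$. By (2.1) we have $t(xy)=t(y\mu(x))$, and so $t\circ\mu=t$. Define

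$$T\Big(\sum_i x_iw^i\Big):=t(x_1).$$

This is a trace on $B$, because

$$T(xw^i\cdot yw^{1-i})=t\big(x\mu^i(y)\big)=t\big(\mu^i(y)\mu(x)\big)=t\big(y\mu^{1-i}(x)\big)=T(yw^{1-i}\cdot xw^i).$$

Also $T(w)=\epsilon(\Lambda)=1$.

Since $p\nmid N$, we can write $w=\sum_i\zeta_ie_i$, with $\zeta_i\in k$ and the $e_i$ orthogonal primitive idempotents of $B$. Primitive idempotents belonging to the same simple module $M$ are conjugate, so $T$ takes a common value $c_M$ on them. They have trace $1$ on $M$ and trace $0$ on the other simple modules. Hence

$$1=T(w)=\sum_M c_M\operatorname{tr}(w_M),$$

and some simple $B$-module $M$ has $\operatorname{tr}(w_M)\ne0$.

The radical of $A$ is nilpotent and $\mu$-stable, so it kills $M$. The operator $w_M$ permutes the $A$-isotypic components of $M$ transitively. Its trace is non-zero, so there is only one component. Thus $M=U\otimes U'$ with $U$ simple over $A$, and $w_M=\phi\otimes\phi'$. An eigenvector $u'$ of $\phi'$ gives a $B$-submodule $U\otimes u'$, so $\dim U'=1$.

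*(b)* Define $h_j\in H=A^*$ by $\langle x,h_j\rangle:=\operatorname{tr}_M(xw^j)$. Then

$$\operatorname{tr}_M(xyw^j)=\operatorname{tr}_M(yw^jx)=\operatorname{tr}_M\big(y\mu^j(x)w^j\big),$$

which is (2.1) for $\alpha=\nu^j$. Evaluating at $x=1$ gives $\epsilon(h_j)$. $\square$

## § 3. Unimodularity, cosemisimplicity and the square of the antipode

**3.1 Summary.** We first draw from Proposition 2.4 a reality statement, valid for every semisimple Hopf algebra in odd characteristic. We then prove that each of (A), (B), (C) gives $g=1$. Finally we use Lemma 1.4 to pass from unimodularity to cosemisimplicity.

Let $V$ be a simple $H$-module, and write $h_V$ for the action of $h\in H$. By §1.2*(d)*, (1.2) and Schur's lemma, there is $G_V\in GL(V)$, unique up to sign, with

$$G_V\,h_V\,G_V^{-1}=S^2(h)_V,\qquad G_V^2=g_V. \tag{3.1}$$

For odd $p$, the order of $G_V$ is prime to $p$.

**Proposition 3.2.** *Let $p$ be odd. For every simple $H$-module $V$, the number $\beta(G_V)$ is real. Consequently*

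$$\beta(g_V)\equiv\beta(g_{V^*})\pmod{2\overline{\mathbb Z}} .$$

*Proof.* Take $M$ as in Proposition 2.4*(a)*, so that $\beta(w_M)\neq0$. Let $W\in H\otimes A$ be the canonical element. It is invertible, with inverse $(S\otimes\mathrm{id})W$, and it satisfies

$$(\nu\otimes\mathrm{id})W=(\mathrm{id}\otimes\nu^*)W .$$

By (3.1) we have $\nu(h)_V=G_Vh_VG_V$. So on $V\otimes M$ this identity reads

$$W\,(G_V\otimes w_M)=(G_V^{-1}\otimes w_M)\,W .$$

Thus $G_V\otimes w_M$ and $G_V^{-1}\otimes w_M$ are similar. By (1.1),

$$\beta(G_V)\,\beta(w_M)=\overline{\beta(G_V)}\,\beta(w_M),$$

which proves the first claim. Using (1.1) again, we find modulo $2$ that

$$\beta(g_{V^*})=\overline{\beta(g_V)}\equiv\overline{\beta(G_V)}^{\,2}=\beta(G_V)^2\equiv\beta(g_V).\qquad\square$$

**Theorem 3.3.** *Assume that $H$ satisfies one of the conditions* (A), (B), (C). *Then $H^*$ is unimodular and $S^4=\mathrm{id}$. If $p=2$, then $S^2=\mathrm{id}$.*

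*Proof.* In all three cases the order of $S^2$ is prime to $p$. Take $M$ as in Proposition 2.4*(a)*.

*Case* (A). Let $j$ be a power of $p$ with $S^{2j}=S^{-2}$. By Proposition 2.4*(b)* there is $h_j\in C_{\nu^j}$ with

$$\epsilon(h_j)=\operatorname{tr}(w_M^{\,j})=\operatorname{tr}(w_M)^j\neq0 .$$

Since $\nu^j(y)=S^{-2}(y)g^j$, Lemma 2.2 gives $g^j=1$. The order of $g$ is prime to $p$, so $g=1$.

*Case* (B). Suppose $g\neq1$. As $H$ is free over $k[g]$, left multiplication by $g$ has $\beta$-value $0$. Therefore

$$0=\sum_V(\dim V)\,\beta(g_V),$$

where $V$ runs over the simple modules. We reduce this sum modulo $2\overline{\mathbb Z}$:

* each pair $\{V,V^*\}$ with $V\not\cong V^*$ contributes $0$, by Proposition 3.2;
* each non-trivial self-dual $V$ contributes $0$, because its dimension is even;
* the trivial module contributes $1$.

Thus $1\in2\overline{\mathbb Z}$, a contradiction.

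*Case* (C). Here $\dim M\leq2$. Hence $\operatorname{tr}(w_M^{-1})$ equals $1/\operatorname{tr}(w_M)$ or $\operatorname{tr}(w_M)/\det(w_M)$, and is non-zero. Proposition 2.4*(b)* with $j=-1$ and Lemma 2.2 give $g=1$.

Now $S^4=\mathrm{id}$ follows from (1.2). If $p=2$ we are in case (A), where $S^2$ has odd order, so $S^2=\mathrm{id}$. $\square$

**Proposition 3.4.** *Assume that $g=1$ and that $p$ divides neither $n$ nor the order of $S^2$. Then $H$ is cosemisimple.*

*Proof.* Put $\sigma:=S^2$. By (1.2) and the hypotheses, $\sigma^p=\sigma$. For each power $m$ of $p$, consider the algebra homomorphism

$$\delta_m:H\longrightarrow H^{\otimes m},\qquad h\mapsto h_{(1)}\otimes\sigma(h_{(2)})\otimes\cdots\otimes\sigma^{m-1}(h_{(m)}),$$

and the idempotent $E_m:=\delta_m(\Lambda)$.

*Step 1: $E_m$ is invariant under the cyclic shift.* Applying the iterated coproduct to the first factor of (1.2) gives

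$$\Lambda_{(2)}\otimes\cdots\otimes\Lambda_{(m)}\otimes\Lambda_{(1)}=\Lambda_{(1)}\otimes\cdots\otimes\Lambda_{(m-1)}\otimes\sigma(\Lambda_{(m)}).$$

Apply $\sigma\otimes\sigma^2\otimes\cdots\otimes\sigma^{m-1}\otimes\mathrm{id}$ to both sides. On the left we get the shift of $E_m$. On the right, since $\sigma^m=\sigma$, we get $\delta_m(\sigma\Lambda)=E_m$.

So we may define $\Lambda':=\mathbf v(E_p)\in H$. By (1.3), $\epsilon(\Lambda')=1$. Since $\sigma^{m/p}=\sigma$, we have $\delta_m=\delta_{m/p}^{\otimes p}\circ\delta_p$, and (1.3) yields

$$\mathbf v(E_m)=\delta_{m/p}(\Lambda'). \tag{3.2}$$

*Step 2: $\Lambda'=\Lambda$.* Through $\delta_m$, the space $H^{\otimes m}$ is the tensor product of the regular module with a module of dimension $n^{m-1}$. It is therefore free of rank $n^{m-1}$. So left multiplication by $\delta_m(h)$ has rank $n^{m-1}\dim(hH)$.

Lemma 1.4, with $Y=H$, and (3.2) now give

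$$n^{m-1}\equiv n^{m/p-1}\dim(\Lambda'H)\pmod m .$$

As $p\nmid n$, Euler's theorem gives $n^{m-m/p}\equiv1\pmod m$. Thus $\dim(\Lambda'H)\equiv1$ modulo every power of $p$, that is, $\dim(\Lambda'H)=1$. This line contains both $\Lambda'$ and $\Lambda'\Lambda=\Lambda$. Both have counit $1$, so they coincide.

*Step 3: $A$ is semisimple.* By Step 2 and (1.3), every $f\in A$ satisfies

$$\langle f,\Lambda\rangle^p=f^{\otimes p}(E_p)=\big\langle\, f\cdot\sigma^*(f)\cdots(\sigma^*)^{p-1}(f),\ \Lambda\,\big\rangle .$$

Let $J$ be the radical of $A$. Its powers are $\sigma^*$-stable. The formula shows that if $\Lambda$ vanishes on $J^{pi}$, then it vanishes on $J^i$. Since $J$ is nilpotent, $\Lambda$ vanishes on $J$. By the non-degeneracy in §1.2*(a)*, $J=0$. $\square$

**Theorem 3.5.**

*(a) Assume that $H$ satisfies one of* (A), (B), (C). *Then $H$ is cosemisimple if and only if $p\nmid n$. In that case $S^2=\mathrm{id}$.*

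*(b) If $p\nmid n$, the following are equivalent: $H$ is cosemisimple; $S^2=\mathrm{id}$; condition* (A) *holds.*

*Proof.* *(a)* Each condition makes the order of $S^2$ prime to $p$, and gives $g=1$ by Theorem 3.3. If $p\nmid n$, Proposition 3.4 shows that $H$ is cosemisimple. The remaining assertions are §1.2*(e)*.

*(b)* Cosemisimplicity gives $S^2=\mathrm{id}$ by §1.2*(e)*. This trivially gives (A), and (A) gives cosemisimplicity by *(a)*. $\square$

**Corollary 3.6.** *Let $p$ be odd, and let $e$ be the exponent of the group of group-like elements of $H$. Suppose that some power of $p$ is congruent to $-1$ modulo $2e$. Then $H^*$ is unimodular and $S^4=\mathrm{id}$. If in addition $p\nmid n$, then $H$ is cosemisimple and $S^2=\mathrm{id}$.*

*The hypothesis holds whenever $e$ is a power of an odd prime $\ell\ne p$ and $p$ has even order modulo $\ell$.*

*Proof.* The order of $S^2$ divides $2e$, so (A) holds, and Theorems 3.3 and 3.5 apply. For the last claim, the case $e=1$ is trivial. Otherwise $(\mathbb Z/2e)^\times$ is cyclic, so its subgroups of even order contain $-1$. $\square$

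**3.7 Remarks.** *(a)* The proofs constrain any counterexample to unimodularity. If $p$ is odd and $g\neq1$, then $H$ has a simple comodule $M$ of dimension at least $3$ with

$$\operatorname{tr}(w_M)\neq0=\operatorname{tr}(w_M^{-1}).$$

So $\beta(w_M)$ is a unit at the chosen prime over $p$ and a non-unit at its complex conjugate. We have not excluded this. Excluding it would prove the conjecture for all odd $p\nmid n$.

*(b)* When $p$ is odd and divides $n$, Theorem 3.3 gives $S^4=\mathrm{id}$, but we do not obtain $S^2=\mathrm{id}$. When $p=2$, the method does not cover the case where $S^2$ has even order.

## List of Symbols

* $A$, $\beta(T)$: §1.1
* $\Lambda$, $g$: §1.2
* $I(X)$, $N(X)$, $\mathbf v$: §1.3
* $C_\alpha$, $\nu$: §2.1
* $B$, $w_M$: §2.3
* $G_V$: §3.1

## References

[Br] M. Broué, *On Scott modules and $p$-permutation modules: an approach through the Brauer morphism*, Proc. Amer. Math. Soc. **93** (1985), 401–408.

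[EG] P. Etingof, S. Gelaki, *On finite-dimensional semisimple and cosemisimple Hopf algebras in positive characteristic*, Internat. Math. Res. Notices (1998), no. 16, 851–864.

[ENO] P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. **162** (2005), 581–642.

[Ka] I. Kaplansky, *Bialgebras*, Lecture Notes, University of Chicago, 1975.

[KSZ1] Y. Kashina, Y. Sommerhäuser, Y. Zhu, *Self-dual modules of semisimple Hopf algebras*, J. Algebra **257** (2002), 88–96.

[KSZ2] Y. Kashina, Y. Sommerhäuser, Y. Zhu, *On higher Frobenius–Schur indicators*, Mem. Amer. Math. Soc. **181** (2006), no. 855.

[Kü] B. Külshammer, *Bemerkungen über die Gruppenalgebra als symmetrische Algebra, II*, J. Algebra **75** (1982), 59–69.

[LR1] R. G. Larson, D. E. Radford, *Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple*, J. Algebra **117** (1988), 267–289.

[LR2] R. G. Larson, D. E. Radford, *Semisimple cosemisimple Hopf algebras*, Amer. J. Math. **110** (1988), 187–195.

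[LS] R. G. Larson, M. E. Sweedler, *An associative orthogonal bilinear form for Hopf algebras*, Amer. J. Math. **91** (1969), 75–94.

[NZ] W. D. Nichols, M. B. Zoeller, *A Hopf algebra freeness theorem*, Amer. J. Math. **111** (1989), 381–385.

[Ra1] D. E. Radford, *The order of the antipode of a finite dimensional Hopf algebra is finite*, Amer. J. Math. **98** (1976), 333–355.

[Ra2] D. E. Radford, *The trace function and Hopf algebras*, J. Algebra **163** (1994), 583–622.

[So] Y. Sommerhäuser, *On Kaplansky's fifth conjecture*, J. Algebra **204** (1998), 202–224.
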